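\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sh}[1]{{}_{*}#1}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\entry}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short passage from well-quasi-ordered sets\\ to better-quasi-ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pouzet and Sauer proved that a well-quasi-ordered poset $P$ is better-quasi-ordered as soon as its set $S_\omega(P)$ of strictly increasing sequences is better-quasi-ordered under domination. We give a proof of less than a page, which applies the partition theorem of Nash-Williams twice. It needs no minimal bad map, no transfinite induction and no compactification. We also recover the sharp form of their theorem: $P$ is $\alpha\omega$-bqo if and only if $P$ is wqo and $S_\omega(P)$ is $\alpha$-bqo.
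\end{abstract}

\section{Introduction and presentation of the results}

\subsection{How to read this note}

The main theorem is proved in Section~\ref{sec:main}. A reader who knows the definition of bqo by locally constant maps needs only Subsections~\ref{sub:finite} and~\ref{sub:proof}. Section~\ref{sec:type} keeps track of the order types of barriers and gives the sharp form; the main theorem does not depend on it. Standard terminology is gathered in Section~\ref{sec:index}.

\subsection{Background}

Rado \cite{rado} found a well-quasi-ordered (wqo) poset whose initial segments are not wqo under inclusion. The better-quasi-ordered (bqo) sets of Nash-Williams \cite{nwtrees} do not have this defect, but their definition is harder to verify, and one would like to know what must be added to wqo to obtain bqo. Pouzet conjectured in his thesis \cite{thesis} that it is enough for the non-principal ideals to be bqo. He proved this when there are finitely many of them; see \cite{fraisse}.

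The conjecture was settled by Pouzet and Sauer \cite{ps}. They use Zorn's Lemma to replace a bad map by one which is minimal for an order on maps defined on thin blocks. They then pass to an end-closed barrier on which this map increases strictly with the last coordinate. These steps are part of an induction on order types, which also uses a theorem of Marcone \cite{marcone}.

Carroy and Pequignot \cite{cp} gave a second proof, the simplest earlier one that we know. They restrict a map on a barrier to a uniformly continuous one, extend it to a map into the compact space of ideals, and shrink again to put the extension in a canonical form. A related criterion, in terms of iterated ideals, is obtained by Pakhomov and Sold\`a \cite{paksol} by transfinite recursion.

In both proofs of the conjecture, the ideals arise as limits of values of the bad map, and most of the work goes into arranging that the right limits exist and are non-principal. We take no limits. For two consecutive values $p\not\leq q$ of the bad map, we ask whether \emph{some} strictly increasing sequence of $P$ starts at $q$ and never gets above $p$. If the answer is always yes, these sequences form a bad map into $S_\omega(P)$. If it is always no, each value leaves only finitely many possibilities for the next one, and this is incompatible with badness.

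\subsection{The results}

Let $S_\omega(P)$ be the set of strictly increasing $\omega$-sequences of a poset $P$, quasi-ordered by domination: $C\leq_{dom}C'$ if each term of $C$ is below some term of $C'$.

\begin{theorem}[Pouzet and Sauer \cite{ps}]\label{thm:main}
Let $P$ be a wqo poset such that $S_\omega(P)$ is bqo. Then $P$ is bqo.
\end{theorem}

For $C\in S_\omega(P)$ the set $\dn C$ is a non-principal ideal, and $C\leq_{dom}C'$ means $\dn C\subseteq\dn C'$. Pouzet's conjecture follows at once.

\begin{corollary}[\cite{ps,cp}]
A wqo poset whose non-principal ideals are bqo under inclusion is bqo.
\end{corollary}

Pouzet and Sauer also prove the following more precise statement, in which the equivalence of $(i)$, $(iii)$ and $(iv)$ is due to Marcone \cite{marcone}.

\begin{theorem}[\cite{ps}]\label{thm:sharp}
For a poset $P$ and a countably infinite ordinal $\alpha$, the following are equivalent:
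\begin{enumerate}[(i)]
\item $P$ is $\alpha\omega$-bqo;
\item $P$ is wqo and $S_\omega(P)$ is $\alpha$-bqo;
\item the set $\mathfrak P_{\leq\omega}(P)$ of countable subsets of $P$ is $\alpha$-bqo;
\item the set $\mathfrak P(P)$ of all subsets of $P$ is $\alpha$-bqo.
\end{enumerate}
\end{theorem}

The argument for Theorem~\ref{thm:main} also replaces the induction and the minimal maps in the proof of Theorem~\ref{thm:sharp}. The other ingredients of that proof are known. We prove them too, Marcone's part included.

\section{Arrays and better-quasi-orders}\label{sec:main}

\subsection{Basics}

The only result of bqo theory used in this section is the following classical one; see \cite{milner}.

\begin{theorem}[Nash-Williams \cite{nwseq,nwtrees}]\label{thm:nw}
Each block includes a barrier. If a barrier is divided into finitely many classes, then some class includes a barrier.
\end{theorem}

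We use the customary language of arrays \cite{simpson,pequignot}. The letters $N,M,X,Y$ denote infinite subsets of $\N$, and $\sh X:=X\setminus\{\min X\}$. An \emph{array} in a set $Q$ is a locally constant map $f:[N]^\omega\to Q$. That is, each $X\in[N]^\omega$ has a finite initial segment $s$ such that $f$ is constant on the sets beginning with $s$. A \emph{restriction} of $f$ is its restriction to some $[M]^\omega$ with $M\subseteq N$. Any function of the pair $(f(X),f(\sh X))$ is again an array. If $Q$ is quasi-ordered, $f$ is \emph{bad} when
\[
f(X)\not\leq f(\sh X)\quad\text{for all }X\in[N]^\omega .
\]
Restrictions of bad arrays are bad, and a constant array is not bad.

Here is the usual translation from barriers. If $B$ is a thin block with base $N$, write $B(X)$ for the initial segment of $X\in[N]^\omega$ which lies in $B$. Say that $B$ \emph{determines} $f$ if $f(X)$ depends only on $B(X)$. When $B$ is a barrier, the pairs $(B(X),B(\sh X))$ are exactly the pairs $s\lhd t$ of $B$. So bad maps on $B$ correspond to bad arrays determined by $B$. Moreover every array has a restriction determined by a barrier, since the non-empty finite sets $s$ which fix its value form a block. Hence \emph{$Q$ is bqo if and only if there is no bad array in $Q$}, and Theorem~\ref{thm:nw} gives:
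\begin{equation}\tag{NW}
\text{An array with finitely many values has a constant restriction.}
\end{equation}

\subsection{Two finiteness lemmas}\label{sub:finite}

For a subset $A$ of a poset, let $A^\infty$ be the set of first terms of the strictly increasing $\omega$-sequences contained in $A$.

\begin{lemma}\label{lem:rest}
If $P$ is wqo and $A\subseteq P$, then $A\setminus A^\infty$ is finite.
\end{lemma}

\begin{proof}
By Ramsey's theorem, an infinite subset of a wqo poset contains a strictly increasing sequence. The first term of such a sequence in $A\setminus A^\infty$ would belong to $A^\infty$.
\end{proof}

The next lemma rests on the familiar fact that finitely many shifts erase any given initial segment.

\begin{lemma}\label{lem:shift}
Let $f:[N]^\omega\to Q$ be an array, and let $E(p)$ be a finite subset of $Q$ for each $p\in Q$. If $f(\sh X)\in E(f(X))$ for all $X\in[N]^\omega$, then $f$ has a constant restriction.
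\end{lemma}

\begin{proof}
Choose a non-empty finite $s\subseteq N$ such that $f$ has a single value $p$ on the sets beginning with $s$. Define finite sets by $F_0:=\{p\}$ and $F_{i+1}:=\bigcup_{q\in F_i}E(q)$. Let $M:=\{n\in N:n>\max s\}$ and $Y\in[M]^\omega$. By induction on $i$, deleting the first $i$ elements of $s\cup Y$ leaves a set whose value under $f$ is in $F_i$. In particular $f(Y)\in F_{|s|}$. So $f$ has finitely many values on $[M]^\omega$, and (NW) applies.
\end{proof}

\subsection{An application to $S_\omega(P)$}\label{sub:proof}

For $p\in P$ put $I(p):=\{q\in P:p\not\leq q\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is a bad array in $P$, so that $f(\sh X)\in I(f(X))$ for all $X$. By (NW), after passing to a restriction, the condition
\[
f(\sh X)\in I(f(X))^\infty
\]
holds for no $X$ or for every $X$.

\smallskip
\textbf{Case 1.} It holds for no $X$. The sets $E(p):=I(p)\setminus I(p)^\infty$ are finite by Lemma~\ref{lem:rest}, and $f(\sh X)\in E(f(X))$ for all $X$. By Lemma~\ref{lem:shift}, $f$ has a constant restriction. This is impossible, since $f$ is bad.

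\smallskip
\textbf{Case 2.} It holds for every $X$. For each pair $p,q$ with $q\in I(p)^\infty$, fix a strictly increasing sequence $C(p,q)$ in $I(p)$ with first term $q$. Then
\[
g(X):=C\bigl(f(X),f(\sh X)\bigr)
\]
is an array in $S_\omega(P)$. The element $f(\sh X)$ is a term of $g(X)$. It is below no term of $g(\sh X)$, because those terms lie in $I(f(\sh X))$. Thus $g$ is bad, which is impossible since $S_\omega(P)$ is bqo.
\end{proof}

\section{Barriers with a prescribed order type}\label{sec:type}

\subsection{Arrays of bounded type}

Throughout this section $\alpha$ is a countably infinite ordinal. An array has \emph{type at most $\alpha$} if it is determined by a thin block of order type at most $\alpha$. Its restrictions then have type at most $\alpha$, and by Theorem~\ref{thm:nw} one of them is determined by a barrier of order type at most $\alpha$. Hence $Q$ is $\alpha$-bqo if and only if there is no bad array of type at most $\alpha$ in $Q$.

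\subsection{Three known lemmas}

The first lemma goes back to Nash-Williams; see \cite{milner}. Subsets are always compared by domination.

\begin{lemma}\label{lem:sets}
Let $Q$ be a quasi-ordered set.
\begin{enumerate}[(a)]
\item If $Q$ is $\alpha\omega$-bqo, then $\mathfrak P(Q)$ is $\alpha$-bqo.
\item If $Q$ is $\alpha$-bqo, then the set of finite subsets of $Q$ is $\alpha$-bqo.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:[N]^\omega\to\mathfrak P(Q)$ be a bad array determined by a barrier $B$ of order type at most $\alpha$. Choose $h(X)\in g(X)\setminus\dn g(\sh X)$ as a function of the pair $(g(X),g(\sh X))$. Since $h(\sh X)\in g(\sh X)$, the array $h$ is bad.

$(a)$ As $B$ is a barrier, $B(X)$ is an initial segment of $\{\min X\}\cup B(\sh X)$. So $h$ is determined by the thin block $\{\{n\}\cup t: n\in N,\ t\in B,\ n<\min t\}$. Its members with a given first element form an interval of type at most $\alpha$. Thus $h$ has type at most $\alpha\omega$, and $Q$ is not $\alpha\omega$-bqo.

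$(b)$ Suppose that the values of $g$ are finite sets. For each $s\in B$, the array $h$ then has finitely many values on the sets beginning with $s$. Put $N_0:=N$. Given $N_k$, let $n_k:=\min N_k$. Finitely many applications of (NW) give an infinite $N_{k+1}\subseteq N_k\setminus\{n_k\}$ such that $Y\mapsto h(s\cup Y)$ is constant on $[N_{k+1}]^\omega$ for each $s\in B$ with $\max s=n_k$. For $X\subseteq\{n_k:k<\omega\}$, the value $h(X)$ depends only on $B(X)$. So $Q$ is not $\alpha$-bqo.
\end{proof}

The second lemma is a form of the decomposition into ideals of Erd\H os and Tarski \cite{et}, which is used in a similar way in \cite{ps}.

\begin{lemma}\label{lem:ideals}
Let $J$ be an initial segment of a countable wqo poset $P$. Then $J^\infty=\dn C_1\cup\dots\cup\dn C_k$ for some $k\geq0$ and $C_1,\dots,C_k\in S_\omega(P)$.
\end{lemma}

\begin{proof}
Every initial segment of $P$ is a finite union of ideals. Indeed, ${\bf I}(P)$ is well-founded, and a minimal counterexample $K$ would contain elements $a,b$ with no common upper bound in $K$. Then $K$ would be the union of the smaller initial segments $K\setminus\up a$ and $K\setminus\up b$, a contradiction.

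Now $J^\infty$ is an initial segment with no maximal element. Write it as a union of the least possible number of ideals. If one of them were $\dn p$, an element of $J^\infty$ strictly above $p$ would lie in another one, making $\dn p$ redundant. So they are all non-principal. A countable non-principal ideal is generated by a strictly increasing sequence.
\end{proof}

The third lemma is due to Marcone \cite{marcone}, and so is the idea of discarding the first coordinate of a barrier. For a set $B$ of finite sets, $B_s$ denotes the set of members of $B$ which begin with $s$.

\begin{lemma}\label{lem:marcone}
If ${\bf I}(P)$ is $\alpha$-bqo, then $P$ is $\alpha\omega$-bqo.
\end{lemma}

\begin{proof}
Take $\gamma\geq1$ with $\omega^\gamma\leq\alpha<\omega^{\gamma+1}$, so that $\alpha\omega=\omega^{\gamma+1}$. Let $f:[N]^\omega\to P$ be a bad array determined by a barrier $B$ of order type at most $\omega^{\gamma+1}$. Each $B_{\{n\}}$ lies in a proper initial segment of $B$, so its type is less than $\omega^{\gamma+1}$. Hence only finitely many of its intervals $B_{\{n,m\}}$, $m>n$, have type at least $\omega^\gamma$. Passing to a sufficiently sparse subset of $N$, we may assume that $B_{\{n,m\}}$ has type less than $\omega^\gamma$ for all $n<m$ in $N$. Put
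\[
g(X):=P\setminus\up\{f(\{n\}\cup X):n\in N,\ n<\min X\}\in{\bf I}(P).
\]
Since $f$ is bad, $f(X)\in g(X)$. Taking $n=\min X$ shows that $f(X)\notin g(\sh X)$. So $g(X)\not\subseteq g(\sh X)$ for all $X$, and it remains to see that $g$ is an array of type at most $\alpha$.

Let $D(X)$ be the shortest non-empty initial segment $t$ of $X$ such that $\{n\}\cup t$ has an initial segment in $B$ for every $n\in N$ with $n<\min t$. The sets $D(X)$ form a thin block $D$ which determines $g$. If $t\in D_{\{m\}}$ and $t\neq\{m\}$, then by minimality $\{n\}\cup t\in B_{\{n,m\}}$ for some $n\in N$ with $n<m$. Thus $D_{\{m\}}$ is a singleton or a finite union of sets of type less than $\omega^\gamma$. In either case its type is less than $\omega^\gamma$, since this ordinal is indecomposable. As $D$ is the ordered sum of the sets $D_{\{m\}}$, its type is at most $\omega^\gamma\leq\alpha$.
\end{proof}

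\subsection{The sharp form}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
$(i)\Rightarrow(iv)$ is Lemma~\ref{lem:sets}$(a)$, and $(iv)\Rightarrow(iii)$ is immediate. For $(iii)\Rightarrow(ii)$, note that $P$ and $S_\omega(P)$ embed into $\mathfrak P_{\leq\omega}(P)$ and that an $\alpha$-bqo poset is wqo.

$(ii)\Rightarrow(i)$. An array has countable range and $(ii)$ passes to subposets, so we may assume that $P$ is countable. By Lemma~\ref{lem:sets}$(b)$ the finite subsets of $S_\omega(P)$ are $\alpha$-bqo. By Lemma~\ref{lem:ideals}, the sets $J^\infty$ with $J\in{\bf I}(P)$ are therefore $\alpha$-bqo under inclusion. It follows from (NW) that every array $J$ of type at most $\alpha$ in ${\bf I}(P)$ has a restriction on which
\begin{equation}\label{eq:perfect}
J(X)^\infty\subseteq J(\sh X)^\infty\quad\text{for all }X.
\end{equation}

\textbf{Claim 1.} $P$ is $\alpha$-bqo.

Let $f$ be a bad array of type at most $\alpha$ in $P$. Restrict it so that (\ref{eq:perfect}) holds for $J(X):=I(f(X))$. Since $f(\sh X)\notin J(\sh X)$, we get $f(\sh X)\notin I(f(X))^\infty$ for all $X$. This is Case 1 in the proof of Theorem~\ref{thm:main}, which is impossible.

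\smallskip
\textbf{Claim 2.} ${\bf I}(P)$ is $\alpha$-bqo.

Let $J$ be an array of type at most $\alpha$ in ${\bf I}(P)$, restricted so that (\ref{eq:perfect}) holds. The sets $R(X):=J(X)\setminus J(X)^\infty$ are finite by Lemma~\ref{lem:rest}. By Claim 1 and Lemma~\ref{lem:sets}$(b)$, some $X$ satisfies $R(X)\leq_{dom}R(\sh X)$. Together with (\ref{eq:perfect}) this gives $J(X)\subseteq J(\sh X)$, so $J$ is not bad.

\smallskip
Claim 2 and Lemma~\ref{lem:marcone} give $(i)$.
\end{proof}

\section{Index, notation and basic definitions}\label{sec:index}

\entry{Wqo, $\dn A$, $\up A$, ${\bf I}(P)$, ideal, $\leq_{dom}$:}
A poset is \emph{wqo} if it has neither an infinite strictly decreasing sequence nor an infinite antichain. For $A\subseteq P$, the sets $\dn A$ and $\up A$ consist of the elements below, respectively above, some member of $A$. An \emph{initial segment} is a set $A$ with $A=\dn A$, and ${\bf I}(P)$ is the set of these under inclusion. It is well-founded when $P$ is wqo \cite{higman}. An \emph{ideal} is a non-empty, upward directed initial segment. It is \emph{principal} if it has a greatest element. We write $A\leq_{dom}A'$ for $A\subseteq\dn A'$.

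\entry{$[N]^\omega$, block, thin block, barrier, order type:}
Subsets of $\N$ are read as increasing sequences, and $[N]^\omega$ is the set of infinite subsets of $N$. A \emph{block} with infinite \emph{base} $N$ is a set $B$ of non-empty finite subsets of $N$ which contains an initial segment of each $X\in[N]^\omega$. It is \emph{thin} if no member is a proper initial segment of another, and it is a \emph{barrier} if no member is a proper subset of another. The lexicographic order well-orders each thin block \cite{pouzet72}, and order types refer to this order.

\entry{$s\lhd t$, bad map, $\alpha$-bqo, bqo:}
For members $s,t$ of a barrier $B$, we write $s\lhd t$ if $s$ is a proper initial segment of some finite set $r$ with $t=r\setminus\{\min r\}$. A map $\varphi$ from $B$ to a quasi-ordered set $Q$ is \emph{bad} if $\varphi(s)\not\leq\varphi(t)$ whenever $s\lhd t$. The set $Q$ is \emph{$\alpha$-bqo} if no barrier of order type at most $\alpha$ carries a bad map into $Q$, and \emph{bqo} if no barrier does. Being $\omega$-bqo is the same as being wqo.

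\begin{thebibliography}{99}

\bibitem{cp} R.~Carroy and Y.~Pequignot, From well to better, the space of ideals, \emph{Fund. Math.} 227 (2014), 247--270.

\bibitem{et} P.~Erd\H os and A.~Tarski, On families of mutually exclusive sets, \emph{Ann. of Math.} 44 (1943), 315--329.

\bibitem{fraisse} R.~Fra\"iss\'e, \emph{Theory of Relations}, revised edition, North-Holland, 2000.

\bibitem{higman} G.~Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{marcone} A.~Marcone, Fine analysis of the quasi-orderings on the power set, \emph{Order} 18 (2001), 339--347.

\bibitem{milner} E.~C.~Milner, Basic wqo- and bqo-theory, in \emph{Graphs and Order}, Reidel, 1985, 487--502.

\bibitem{nwseq} C.~St.~J.~A.~Nash-Williams, On well-quasi-ordering transfinite sequences, \emph{Proc. Cambridge Philos. Soc.} 61 (1965), 33--39.

\bibitem{nwtrees} C.~St.~J.~A.~Nash-Williams, On well-quasi-ordering infinite trees, \emph{Proc. Cambridge Philos. Soc.} 61 (1965), 697--720.

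\bibitem{paksol} F.~Pakhomov and G.~Sold\`a, Generalized Higman's Theorem and iterated ideals, arXiv:2512.07685.

\bibitem{pequignot} Y.~Pequignot, Towards better: a motivated introduction to better-quasi-orders, \emph{EMS Surv. Math. Sci.} 4 (2017), 185--218.

\bibitem{pouzet72} M.~Pouzet, Sur les pr\'emeilleurordres, \emph{Ann. Inst. Fourier} 22 (1972), no.~2, 1--19.

\bibitem{thesis} M.~Pouzet, \emph{Sur la th\'eorie des relations}, Th\`ese d'\'Etat, Universit\'e Claude-Bernard, Lyon, 1978.

\bibitem{ps} M.~Pouzet and N.~Sauer, From well-quasi-ordered sets to better-quasi-ordered sets, \emph{Electron. J. Combin.} 13 (2006), R101; arXiv:math/0601119.

\bibitem{rado} R.~Rado, Partial well-ordering of sets of vectors, \emph{Mathematika} 1 (1954), 89--95.

\bibitem{simpson} S.~G.~Simpson, Bqo theory and Fra\"iss\'e's conjecture, in R.~Mansfield and G.~Weitkamp, \emph{Recursive Aspects of Descriptive Set Theory}, Oxford University Press, 1985, 124--138.

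\end{thebibliography}

\end{document}
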